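\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{{\rm tr}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\He}{{\rm H}}
\newcommand{\Rad}{{\rm Rad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Quotients of the Yokonuma--Hecke algebra]{Markov traces on quotients of the Yokonuma--Hecke algebra and the independence of their link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for Juyumaya's trace to factor through an arbitrary quotient of the Yokonuma--Hecke algebra, for all values of the parameters, roots of unity included. We then compare the link invariants $\theta_d$ of the framization of the Temperley--Lieb algebra with one another. For every finite set $S$ of positive integers containing $1$, we construct pairs of links on which $\theta_d$ agrees exactly when $d\in S$. Hence the $\theta_d$ with $d\geq 2$ are pairwise incomparable, and none is determined by finitely many of the others. The same holds for the 2-variable invariants $\Theta_d$.
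\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Ocneanu trace on the Iwahori--Hecke algebra descends to the Temperley--Lieb algebra for just two values of its parameter, and one of them produces the Jones polynomial \cite{jo}. Any other quotient of an algebra with a Markov trace raises two questions: when does the trace descend, and which links does the resulting invariant tell apart?

\smallbreak
For the Yokonuma--Hecke algebra $\Y_{d,n}(u)$ with Juyumaya's trace $\tr$ \cite{ju}, these questions were studied by Goundaroulis, Juyumaya, Kontogeorgis and Lambropoulou. Their main theorem \cite[Theorem~6]{gjkl} lists, for $u$ an indeterminate, the parameters for which $\tr$ passes to the Framization of the Temperley--Lieb algebra, ${\rm FTL}_{d,n}(u)$. They also treated the quotients ${\rm CTL}_{d,n}(u)$ and ${\rm YTL}_{d,n}(u)$ \cite{gjkl,ytl}, and a type $B$ analogue is studied in \cite{fg}. Jacon and Poulain d'Andecy \cite{jp} later made explicit an isomorphism, due to Lusztig \cite{lu}, between $\Y_{d,n}(u)$ and a sum of matrix algebras over Iwahori--Hecke algebras. With it they classified the traces compatible with both stabilization moves. These account for $\tr$ when its parameters satisfy the ${\rm E}$--condition of \cite{jl}. A similar isomorphism for ${\rm FTL}_{d,n}(u)$ is proved in \cite{cp}, and quotients of higher rank appear as centralizer algebras in \cite{lp}.

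\smallbreak
Our first result replaces the three ideals of \cite{gjkl} by an arbitrary two-sided ideal, and the indeterminate $u$ by any non-zero scalar, with no condition on the trace parameters (Theorem~\ref{main}). We obtain it by extending the method of \cite{jp} to all parameters and then using the results of Ocneanu and Wenzl for $d=1$. For ideals generated by a framed Steinberg element of any rank, the answer is a condition on $d$ integers (Theorem~\ref{stein}). The trace theorems of \cite{gjkl,ytl} are three of its cases in rank two.

\smallbreak
Turning to links, the algebras $\Y_{d,n}$ and ${\rm FTL}_{d,n}$ give invariants $\Theta_d$ and $\theta_d$, where $\Theta_1$ is the Homflypt polynomial and $\theta_1$ is the Jones polynomial. For $d\geq2$, six pairs of links show that $\Theta_d$ is not topologically equivalent to $\Theta_1$ \cite{cjkl} and that $\theta_d$ is not equivalent to $\theta_1$ \cite[Theorem~9]{gjkl}. Lickorish \cite[Appendix~B]{cjkl} and Poulain d'Andecy and Wagner \cite{pw} expressed these invariants through sublinks; see also \cite{gl,gr}. How the invariants compare among themselves is raised as a problem in \cite{cjkl}. The six pairs are of no help here, since every $d\geq2$ separates them. In fact all $\Theta_d$ with $d\geq 2$ separate the same Homflypt-equivalent pairs of 2-component links \cite{cjkl}.

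\smallbreak
Our second result settles this comparison for $d\geq2$. The invariants are polynomial in $d$, so on a given pair of links they agree either for all $d$ or for finitely many. We prove that every finite set containing $1$ occurs in this way, for $\theta_d$ and $\Theta_d$ simultaneously (Theorem~\ref{indep}). The non-equivalence theorems of \cite{gjkl,cjkl} correspond to the set $\{1\}$. The main new tool is an operation on tangles, built from Brunnian braids, which evaluates a prescribed integer polynomial. It is combined with a trace identity for $2\times2$ matrices, an idea which goes back to Birman's closed 3-braids with equal Jones polynomials \cite{bi}. Our examples also show that the $\Theta_d$ with $d\geq n$ need not be equivalent on $n$-component links, contrary to a statement in the introduction of \cite{cjkl} (Remark~\ref{few}).

\smallbreak
The paper is arranged as follows. Section~\ref{prelim} collects the results that we quote. Section~\ref{traces} determines the quotients to which $\tr$ passes. Section~\ref{knotinv} describes the link invariants by means of coloured tangles. Section~\ref{compare} constructs the pairs of links and ends with the questions that we leave open.

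\section{Preliminaries}\label{prelim}

\subsection{{\it Notation}}
In Sections~\ref{prelim} and~\ref{traces} the ground field $K$ is algebraically closed and contains $\mathbb{C}$, and $u$ is any non-zero element of $K$. This covers the case of an indeterminate. We put $\omega=e^{2\pi i/d}$ and, for $c\in\Z$,
\[
[c]:=\frac{u^c-1}{u-1}\qquad([c]:=c\ \text{ if } u=1).
\]
Let $\ell$ be the order of $u$ if $u\neq1$ is a root of unity, and let $\ell=\infty$ otherwise.

The elements of $\Z/d\Z$ are called {\it colours}. The {\it type} of a word $\chi\in(\Z/d\Z)^n$ is $\mu=(\mu_0,\ldots,\mu_{d-1})$, where $\mu_m$ counts the letters equal to $m$. The conjugate of a partition $\lambda$ is $\lambda'$. A box $b$ in row $i$ and column $j$ has content $c(b)=j-i$, and its hook length is denoted by ${\rm hk}(b)$.

The {\it radical} of a trace $\tau$ on an algebra $A$ is the two-sided ideal
\[
\Rad(\tau):=\{y\in A \mid \tau(yy')=0\text{ for all }y'\in A\}.
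\]
Thus $\tau$ passes to $A/I$ exactly when $I\subseteq\Rad(\tau)$.

\subsection{{\it Background material}}
Let $\He_k=\He_k(u)$ be the Iwahori--Hecke algebra of $S_k$, with generators $h_i$ satisfying $h_i^2=(u-1)h_i+u$ and with standard basis $\{h_w\}$. We set $\He_0=K$. Fix $z\in K$. For $p\neq0$ let $\tau^p_k$ be $p^k$ times the Ocneanu trace on $\He_k$ with parameter $z/p$. For $p=0$ let $\tau_k^0=0$ if $k\geq1$, and $\tau_0^0(1)=1$. In all cases $\tau_0^p(1)=1$ and, for $y\in\He_k$,
\begin{equation}\label{taurules}
\tau^p_{k+1}(y)=p\,\tau^p_k(y)\quad(k\geq0),\qquad
\tau^p_{k+1}(yh_k)=z\,\tau^p_k(y)\quad(k\geq1).
\end{equation}
We label modules so that a single row corresponds to $h_i\mapsto u$.

\begin{theorem}[Ocneanu, Wenzl; see \cite{jo,we}]\label{ow}
\begin{enumerate}
\item If $\ell=\infty$, then $\He_k$ is split semisimple with simple modules $D^\lambda$, $\lambda\vdash k$, and $\tau^p_k$ is the linear combination of their characters with coefficients
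\[
u^{\sum_i(i-1)\lambda_i}\prod_{b\in\lambda}\frac{p+z[c(b)]}{[{\rm hk}(b)]}.
\]
\item If $\ell<\infty$ and $p=-z[N]\neq0$ with $1\leq N<\ell$, then $\He_k/\Rad(\tau_k^p)$ is split semisimple. Its simple modules are Wenzl's modules $D^\lambda$, for $\lambda\vdash k$ with $\lambda_1\leq N$ and $\lambda'_1-\lambda'_N\leq\ell-N$.
\end{enumerate}
\end{theorem}

Part (2) is in \cite[\S3]{we} for $u=e^{2\pi i/\ell}$ and $\ell\geq4$, and the other primitive roots are Galois conjugates of this one. For $\ell=2,3$ it is immediate, because $z/p\in\{-1,u\}$ and the Ocneanu trace is then a one-dimensional character.

\subsection{{\it The Yokonuma--Hecke algebra}}
The algebra $\Y_{d,n}=\Y_{d,n}(u)$ has generators $g_1,\ldots,g_{n-1}$, which satisfy the braid relations, and commuting generators $t_1,\ldots,t_n$, with
\[
t_j^d=1,\qquad g_it_j=t_{s_i(j)}g_i,\qquad g_i^2=1+(u-1)e_i(1+g_i).
\]
Here $s_i=(i,i+1)$ and $e_i=\frac1d\sum_{s=0}^{d-1}t_i^st_{i+1}^{-s}$. As usual, $g_w$ is defined by a reduced word for $w\in S_n$. By \cite{ju},
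\begin{equation}\label{span}
\Y_{d,n+1}=\Y_{d,n}\,g_n\Y_{d,n}+\sum_{s=0}^{d-1}\Y_{d,n}\,t_{n+1}^s .
\end{equation}
For a type $\mu$, write $\He^\mu=\He_{\mu_0}\otimes\cdots\otimes\He_{\mu_{d-1}}$, and let ${\rm Mat}_\mu$ denote square matrices indexed by the words of type $\mu$.

\begin{theorem}[{\cite{lu,jp}; see \cite[\S2]{pw}}]\label{iso}
There is an isomorphism $\Y_{d,n}\cong\bigoplus_\mu{\rm Mat}_\mu(\He^\mu)$ with the following properties. The matrix of $t_j$ is diagonal, with entries $\omega^{\chi_j}$. In the matrix of $g_i$, the only non-zero entry of column $\chi$ lies in row $s_i\chi$. This entry is $1$ if $\chi_i\neq\chi_{i+1}$. If $\chi_i=\chi_{i+1}=m$, it is the generator $h_k$ of the factor $\He_{\mu_m}$, where $k=|\{j\leq i\mid\chi_j=m\}|$.
\end{theorem}

The generators $g_i'$, $h_i'$ used in \cite{jp,pw} are related to ours by $u=q^2$, $g_i=g_i'+(q-1)e_ig_i'$ and $h_i=qh_i'$. We write $y_{\chi,\psi}$ for the entries of $y\in\Y_{d,n}$ and $E_\chi$ for the diagonal matrix unit at $\chi$.

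\subsection{{\it The trace $\tr$}}
Let $z,x_1,\ldots,x_{d-1}\in K$ and $x_0=1$. Juyumaya's trace \cite{ju} is the trace on $\bigcup_n\Y_{d,n}$ with $\tr(1)=1$ and
\begin{equation}\label{trrules}
\tr(yg_n)=z\,\tr(y),\qquad \tr(yt_{n+1}^s)=x_s\,\tr(y)\qquad(y\in\Y_{d,n}).
\end{equation}
By Eq.~\ref{span} these rules determine it. As in \cite{gjkl} and in G\'erardin's appendix to \cite{jl}, we use the Fourier coefficients
\begin{equation}\label{fourier}
p_m:=\frac1d\sum_{s=0}^{d-1}\omega^{-ms}x_s,\qquad\text{so that}\qquad x_s=\sum_m\omega^{ms}p_m,\quad \sum_mp_m=1.
\end{equation}

\section{Markov traces}\label{traces}

We first split $\tr$ into one Ocneanu trace for each colour. This gives its radical, and so all the quotients to which it passes. We then make the criterion explicit for quotients of Temperley--Lieb type.

\subsection{{\it Computations on $\tr$}}
Under the ${\rm E}$--condition, which says that the non-zero $p_m$ are all equal, the next formula is contained in \cite{jp}. Put $\tau^\mu=\bigotimes_m\tau^{p_m}_{\mu_m}$.

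\begin{lemma}\label{product}
For all values of the parameters and all $y\in\Y_{d,n}$,
\[
\tr(y)=\sum_\mu\ \sum_{\chi\text{ of type }\mu}\tau^\mu(y_{\chi,\chi}).
\]
\end{lemma}

\begin{proof}
The right-hand side is a trace $f_n$ on $\Y_{d,n}$, and $f_0(1)=1$. Regard $y\in\Y_{d,n}$ as an element of $\Y_{d,n+1}$. Its entry at $((\chi,m),(\psi,m'))$ is zero for $m\neq m'$. For $m=m'$ it is the image of $y_{\chi,\psi}$ under $\He_{\mu_m}\subset\He_{\mu_m+1}$. Indeed, this holds for the generators and is preserved by products. So Eqs.~\ref{taurules} and~\ref{fourier} give
\[
f_{n+1}(yt_{n+1}^s)=\sum_m\omega^{ms}p_m\,f_n(y)=x_sf_n(y).
\]
The case $s=0$ shows that $f_{n+1}$ extends $f_n$.

A diagonal entry of $yg_n$ vanishes unless the last two letters of its index agree. At the index $(\chi,m)$ with $m=\chi_n$ it equals $y_{\chi,\chi}h_{\mu_m}$, with $h_{\mu_m}$ in the factor of colour $m$. Hence $f_{n+1}(yg_n)=zf_n(y)$, and the $f_n$ satisfy the rules which determine $\tr$.
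\end{proof}

\begin{definition}\label{modules}\rm
We call $p\in K$ {\it regular} if $p+z[c]\neq0$ for all $c\in\Z$. For $k\geq 0$ we define a set $\mathcal M_p(k)$ of $\He_k$-modules as follows.
\begin{enumerate}
\item If $p$ is regular, its only member is $\He_k$.
\item If $p=0$, it is empty for $k\geq1$, and it is $\{K\}$ for $k=0$.
\item If $p=-z[N]\neq0$ with $N\in\Z$ and $\ell=\infty$, it consists of the $D^\lambda$ for which $\lambda\vdash k$ has no box of content $N$.
\item If $p=-z[N]\neq0$ with $1\leq N<\ell<\infty$, it consists of the $D^\lambda$, $\lambda\vdash k$, with $\lambda_1\leq N$ and $\lambda_1'-\lambda_N'\leq\ell-N$.
\end{enumerate}
Each $p$ falls under exactly one case, and $N$ is unique in (3) and (4).
\end{definition}

\begin{lemma}\label{heckerad}
The radical of $\tau_k^p$ is the annihilator of $\bigoplus_{M\in\mathcal M_p(k)}M$.
\end{lemma}

\begin{proof}
Case (2) is clear, and cases (3) and (4) follow from Theorem~\ref{ow}. In case (1) we must show that $\tau^p_k$ is non-degenerate, although $\He_k$ need not be semisimple.

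Suppose first that $u,p,z$ are indeterminates. Let $\tau'$ be the trace with parameters $p=1$, $z=0$. Then $\tau'(h_wh_{w'})$ is $u^{l(w)}$ if $ww'=1$ and is $0$ otherwise. By Theorem~\ref{ow}(1) we have $\tau_k^p(y)=\tau'(yC)$, where $C$ is the central element acting on $D^\lambda$ by $\prod_{b\in\lambda}(p+z[c(b)])$. Therefore
\[
\det\big(\tau_k^p(h_wh_{w'})\big)_{w,w'}=\pm\, u^{\sum_wl(w)}\prod_{\lambda\vdash k}\ \prod_{b\in\lambda}\big(p+z[c(b)]\big)^{(\dim D^\lambda)^2}.
\]
By Eq.~\ref{taurules} this is an identity of polynomials in $u,p,z$, so it holds for all their values. For $u\neq0$ and $p$ regular the right-hand side is non-zero.
\end{proof}

\subsection{{\it Passing $\tr$ to an arbitrary quotient}}
Given a type $\mu$ and $\He_{\mu_m}$-modules $M_m$, let $V(M_0,\ldots,M_{d-1})$ be the space of column vectors indexed by the words of type $\mu$, with entries in $M_0\otimes\cdots\otimes M_{d-1}$. By Theorem~\ref{iso} it is a $\Y_{d,n}$-module.

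\begin{theorem}\label{main}
Let $u\neq0$ and $z,x_1,\ldots,x_{d-1}$ be arbitrary, and let $I$ be a two-sided ideal of $\Y_{d,n}(u)$. Then $\tr$ passes to $\Y_{d,n}(u)/I$ if and only if $I$ annihilates all the modules
\begin{equation}\label{list}
V(M_0,\ldots,M_{d-1}),\qquad M_m\in\mathcal M_{p_m}(\mu_m),\quad \mu_0+\cdots+\mu_{d-1}=n.
\end{equation}
The smallest quotient to which $\tr$ passes is
\[
\Y_{d,n}(u)/\Rad(\tr)\ \cong\ \bigoplus_\mu{\rm Mat}_\mu\Big(\bigotimes_m\He_{\mu_m}/\Rad(\tau^{p_m}_{\mu_m})\Big).
\]
If no $p_m$ is regular, this algebra is semisimple and \eqref{list} lists its simple modules.
\end{theorem}

\begin{proof}
Let $y'$ have a single non-zero entry $h\in\He^\mu$, at $(\psi,\chi)$. By Lemma~\ref{product}, $\tr(yy')=\tau^\mu(y_{\chi,\psi}h)$. Hence $\Rad(\tr)=\bigoplus_\mu{\rm Mat}_\mu(\Rad(\tau^\mu))$. A tensor product of non-degenerate bilinear forms is non-degenerate, so
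\[
\He^\mu/\Rad(\tau^\mu)=\bigotimes_m\He_{\mu_m}/\Rad(\tau^{p_m}_{\mu_m}).
\]
This gives the isomorphism. By Lemma~\ref{heckerad} the $m$-th factor acts faithfully on the sum of the members of $\mathcal M_{p_m}(\mu_m)$, and an outer tensor product of faithful modules is faithful. So $\Rad(\tr)$ is the common annihilator of the modules \eqref{list}, which is the first claim. If no $p_m$ is regular, each factor is split semisimple (possibly zero) with simple modules $\mathcal M_{p_m}(\mu_m)$, and the last claim follows.
\end{proof}

For $\ell=\infty$ the criterion reads as follows. Whenever $I$ acts non-trivially on $V(D^{\lambda^0},\ldots,D^{\lambda^{d-1}})$, some box $b$ of some $\lambda^m$ must satisfy $p_m+z[c(b)]=0$.

\subsection{{\it Passing $\tr$ to quotients of Temperley--Lieb type}}
Let $1\leq N<n$, and let $\Gamma$ be a subgroup of $\langle t_1,\ldots,t_{N+1}\rangle$ which is stable under $S_{N+1}$. Its {\it framed Steinberg element} is
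\[
r_\Gamma:=\Big(\sum_{t\in\Gamma}t\Big)G,\qquad\text{where } G:=\sum_{w\in S_{N+1}}g_w .
\]
Let $\Gamma^\perp$ be the set of words $\chi\in(\Z/d\Z)^{N+1}$ such that $\sum_i k_i\chi_i=0$ whenever $\prod_i t_i^{k_i}\in\Gamma$. For each colour put
\[
n_m:=\min\{c\geq0\mid p_m+z[c]=0\}\in\{0,1,2,\ldots,\infty\}.
\]

\begin{theorem}\label{stein}
The trace $\tr$ passes to $\Y_{d,n}(u)/\langle r_\Gamma\rangle$ if and only if every word in $\Gamma^\perp$ contains some colour $m$ more than $n_m$ times.
\end{theorem}

\begin{proof}
The trace passes if and only if $\tr(yr_\Gamma)=0$ for all $y\in\Y_{d,n}$. For $k\geq N+1$ and $y,y'\in\Y_{d,k}$ we have
\[
\tr(yg_ky'r_\Gamma)=z\,\tr(yy'r_\Gamma),\qquad \tr(yt_{k+1}^sr_\Gamma)=x_s\tr(yr_\Gamma).
\]
So by Eq.~\ref{span} we may assume that $n=N+1$.

Now $r_\Gamma=|\Gamma|\sum_{\chi\in\Gamma^\perp}E_\chi G$. Since $G\in(1+g_i)\Y_{d,n}$, the quadratic relation gives $g_iG=(1+(u-1)e_i)G$. Thus $g_iE_\chi G$ is a scalar multiple of $E_{s_i\chi}G$, and the left ideal $\Y_{d,n}r_\Gamma$ is the span of the $E_\chi G$ with $\chi\in\Gamma^\perp$.

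Let $\chi$ have type $\mu$. The entry $(g_w)_{\chi,\chi}$ vanishes unless $w$ fixes $\chi$. In that case it is $\bigotimes_mh_{w_m}$, where $w_m\in S_{\mu_m}$ is the permutation induced on the letters of colour $m$. This is because deleting strands from a positive permutation braid leaves a positive permutation braid. Hence $G_{\chi,\chi}=\bigotimes_mG_{\mu_m}$, where $G_k=\sum_{w\in S_k}h_w$. We have
\[
G_{k+1}=G_k(1+h_k+h_kh_{k-1}+\cdots+h_k\cdots h_1)
\]
and $h_iG_k=uG_k$ for $i<k$. So Eq.~\ref{taurules} gives $\tau^p_{k+1}(G_{k+1})=(p+z[k])\,\tau^p_k(G_k)$. By Lemma~\ref{product},
\[
\tr(E_\chi G)=\prod_m\ \prod_{c=0}^{\mu_m-1}(p_m+z[c]),
\]
which is zero exactly when $\mu_m>n_m$ for some $m$.
\end{proof}

Denote the quotient by ${\rm YTL}^{(N)}_{d,n}(u)$, ${\rm FTL}^{(N)}_{d,n}(u)$ or ${\rm CTL}^{(N)}_{d,n}(u)$ according as $\Gamma$ is trivial, is generated by the $t_it_{i+1}^{-1}$, or is the whole group. For $N=2$ these are the three algebras of \cite{gjkl}. The set $\Gamma^\perp$ consists, respectively, of all words, of the constant words, and of the zero word. Hence:

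\begin{corollary}\label{three}
For every $u\neq0$ and $n>N\geq 1$, the trace $\tr$ passes
\begin{enumerate}
\item to ${\rm YTL}^{(N)}_{d,n}(u)$ if and only if $\sum_mn_m\leq N$;
\item to ${\rm FTL}^{(N)}_{d,n}(u)$ if and only if $\max_mn_m\leq N$;
\item to ${\rm CTL}^{(N)}_{d,n}(u)$ if and only if $n_0\leq N$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{recover}\rm
By Eq.~\ref{fourier}, condition (2) means that there are integers $0\leq c_m\leq N$ with $\sum_m[c_m]\neq0$ such that
\[
z=-\frac{1}{\sum_m[c_m]},\qquad x_s=-z\sum_m[c_m]\,\omega^{ms}.
\]
For $N=2$ this is \cite[Theorem~6]{gjkl}, with ${\rm Sup}_j=\{m\mid c_m=j\}$. For $N=2$ and $u$ an indeterminate, condition (1) leaves the three possibilities $(1)$, $(2)$ and $(1,1)$ for the non-zero $n_m$. They give the values $z=-1$, $-\frac1{u+1}$ and $-\frac12$ found in \cite{ytl}.
\end{remark}

\section{Knot invariants}\label{knotinv}

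In this section we write the invariants as sums over colourings and extend these sums to tangles. From now on $a$ and $q$ are indeterminates, and
\[
v:=q-q^{-1},\qquad \delta:=\frac{a-a^{-1}}{v}.
\]

\subsection{{\it The invariants $\Theta_d$ and $\theta_d$}}
A {\it $k$-tangle} is an oriented tangle diagram with $k$ incoming ends at the bottom and $k$ outgoing ends at the top. Closed components are allowed. Let $\cH_k$ be the $\mathbb{Q}(a,q)$-algebra spanned by the $k$-tangles, modulo regular isotopy and the following relations: $T_+-T_-=vT_0$ for a Conway triple, a curl of sign $\pm1$ is a factor $a^{\pm1}$, and a split trivial circle is a factor $\delta$. This is the Iwahori--Hecke algebra with generators $\sigma_i$ and $\sigma_i^2=1+v\sigma_i$. Every tangle is a combination of positive permutation braids with coefficients in $\Z[a^{\pm1},v,\delta]$ \cite{mt}.

Closing all strands defines a trace $\langle\cdot\rangle$ on $\cH_k$, with values in $\cH_0=\mathbb{Q}(a,q)$. For a link diagram $L$ of writhe $w(L)$, the Homflypt polynomial is $a^{-w(L)}\langle L\rangle/\delta$.

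If $c$ assigns one of the $d$ colours to each component of $L$, let $L_{c,m}$ be the subdiagram of colour $m$. The empty diagram has value $1$. Lickorish's formula \cite[Appendix~B]{cjkl}, see also \cite{pw}, can be written as
\begin{equation}\label{statesum}
\Theta_d(L)=\frac{a^{-w(L)}}{d\,\delta}\,Z_d(L),\qquad Z_d(L):=\sum_c\prod_m\langle L_{c,m}\rangle ,
\end{equation}
where the variable $\lambda_D$ of \cite{cjkl} is $a^{-2}$. A partition of the components into $k$ classes comes from $d(d-1)\cdots(d-k+1)$ colourings. So for an $n$-component link, $\Theta_d(L)$ is a polynomial in $d$ of degree less than $n$.

We fix an integer $N\geq2$, denote the substitution $a=q^{-N}$ by a bar, and put
\[
\theta_d^{(N)}:=\overline{\Theta_d}.
\]
This corresponds to $u=q^2$ and $c_0=\cdots=c_{d-1}=N$ in Remark~\ref{recover}. In particular $\theta_d^{(2)}$ is the invariant $\theta_d$ of \cite{gjkl}.

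After the substitution, all tangles have coefficients in $\Z[q^{\pm1}]$, so we may further set $q=1$. Then crossing changes have no effect, a braid becomes its permutation, and each closed component contributes the factor $-N$.

The algebra $\cH_2$ is commutative. An element $y\in\cH_2$ is determined by its images $y_+$ and $y_-$ under $\sigma_1\mapsto q$ and $\sigma_1\mapsto-q^{-1}$, and the same holds after the substitution. From $\langle1\rangle=\delta^2$ and $\langle\sigma_1\rangle=a\delta$ we obtain
\begin{equation}\label{alpha}
\langle y\rangle=\alpha_+y_++\alpha_-y_-,\qquad \alpha_\pm=\frac{\delta\,(q^{\mp1}\delta\pm a)}{q+q^{-1}}.
\end{equation}
Both $\overline{\alpha_\pm}$ are non-zero, their values at $q=1$ being $N(N\mp1)/2$.

\subsection{{\it Coloured tangles}}
A tangle is {\it pure} if it joins the $i$-th bottom end to the $i$-th top end for each $i$. For a pure 3-tangle $T$ and a word $\chi\in(\Z/d\Z)^3$ of type $\mu$, put
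\[
T^\chi:=\sum_c\ \bigotimes_mT_{c,m}\ \in\ \bigotimes_m\cH_{\mu_m},
\]
where $c$ runs over the colourings of $T$ in which strand $i$ has colour $\chi_i$. Writing $\widehat T$ for the closure of $T$, we have
\begin{equation}\label{mult}
(TT')^\chi=T^\chi\,T'^\chi,\qquad Z_d(\widehat T)=\sum_\chi\langle T^\chi\rangle ,
\end{equation}
where $\langle\cdot\rangle$ is applied to each tensor factor.

Let $d\geq2$. If strands $i<j$ have one colour and the third strand has another, then $T^\chi$ is an element of $\cH_2\otimes\cH_1=\cH_2$, which we denote by $T_{ij}$. It does not depend on the two colours. Grouping colourings by partitions shows that it depends polynomially on $d$. If $T$ has $r$ closed components, then
\begin{equation}\label{atone}
\overline{T_{ij}}\,\big|_{q=1}=(-Nd)^r\cdot1,\qquad\text{so}\qquad \overline{(T_{ij})_\pm}\neq0 .
\end{equation}

Since $\cH_2$ is commutative, conjugation by a braid just permutes the three elements $T_{ij}$. We shall use $\rho=\sigma_1\sigma_2$ and $\Omega=\sigma_1\sigma_2\sigma_1$. Strands $1,2,3$ of $T$ become strands $2,3,1$ of $\rho T\rho^{-1}$ and strands $3,2,1$ of $\Omega T\Omega^{-1}$.

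\begin{definition}\label{adm}\rm
A pure 3-tangle $T$ is {\it admissible} if for each $d\geq2$ there is a scalar $\nu(T)$, depending on $d$, such that $T^\chi=\nu(T)\cdot1$ whenever $\chi_1\notin\{\chi_2,\chi_3\}$. Its {\it value} is
\[
\xi(T):=d-1+\frac{\langle T_{12}\rangle}{\delta^2\,\nu(T)}.
\]
\end{definition}

Note that $\nu(T)\cdot1=T_{23}$, so $\overline{\nu(T)}\neq0$ by Eq.~\ref{atone}. The 3-braids $\sigma_1^{2k}$ are admissible, with $\nu=1$. In $\cH_2$ we have $\sigma_1^{2k}+\sigma_1^{-2k}=q^{2k}+q^{-2k}$, so their values $\xi_k:=\xi(\sigma_1^{2k})$ satisfy
\begin{equation}\label{basic}
\xi_0=d,\qquad \xi_1-2\xi_0+\xi_{-1}=v^2,\qquad \xi_2-4\xi_1+6\xi_0-4\xi_{-1}+\xi_{-2}=v^4 .
\end{equation}

\section{Comparing the invariants for different values of $d$}\label{compare}

The construction has two parts. We first turn a pair of admissible tangles $X,X'$ into a pair of links which detects whether $X_{12}=X'_{12}$. We then build $X$ and $X'$ so that $X_{12}-X'_{12}$ vanishes for prescribed values of $d$.

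\subsection{{\it From tangles to pairs of links}}

\begin{lemma}\label{vander}
Let $U$ be a pure 3-tangle and $U'=\rho U\rho^{-1}$. Let $L$ and $L'$ be the closures of $UUU'$ and $UU'U'$. Then $w(L)=w(L')$ and $Z_1(L)=Z_1(L')$, and for $d\geq2$
\[
Z_d(L)-Z_d(L')=d(d-1)\,\delta\,\big\langle(U_{12}-U_{23})(U_{23}-U_{13})(U_{13}-U_{12})\big\rangle .
\]
\end{lemma}

\begin{proof}
Both writhes are three times that of $U$. We compare the terms of Eq.~\ref{mult}.

If $\chi$ is constant, then $y=U^\chi$ and $y'=U'^\chi$ are conjugate in $\cH_3$. This algebra is split semisimple and its irreducible representations have dimension at most two. In each of them, $y$ and $y'$ satisfy a common equation $y^2=c_1y+c_0$. So $y^2y'$ and $yy'^2$ have the same trace, namely $c_1{\rm Tr}(yy')+c_0{\rm Tr}(y)$. As $\langle\cdot\rangle$ is a combination of irreducible characters, $\chi$ contributes nothing to the difference.

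If $\chi$ has three distinct letters, then $U^\chi$ and $U'^\chi$ are the same scalar, and again there is no contribution.

Each pair $i<j$ accounts for $d(d-1)$ of the remaining words, and each of these contributes $\delta\langle U_{ij}^2U'_{ij}-U_{ij}(U'_{ij})^2\rangle$. Now $(U'_{12},U'_{23},U'_{13})=(U_{13},U_{12},U_{23})$, and the sum over the three pairs factorizes as stated.
\end{proof}

Let $I\subseteq\{1,\ldots,n\}$ and let $T$ be a pure $|I|$-tangle. We denote by $T[I]$ the $n$-tangle in which $T$ joins the ends numbered by $I$, while the other strands run vertically behind it. Any skein relation applied to $T$ can be applied inside $T[I]$.

The next proof uses the familiar fact that repeated twisting separates the coefficients of a link polynomial into blocks; compare \cite{ck}.

\begin{proposition}\label{detect}
Let $X,X'$ be admissible tangles with $r$ closed components each, such that $\nu(X)=\nu(X')$ for all $d\geq2$. There are infinitely many pairs of links $L,L'$ with $3+6r$ components such that $\Theta_1(L)=\Theta_1(L')$ and, for each $d\geq2$:
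\begin{enumerate}
\item if $X_{12}=X'_{12}$, then $\Theta_d(L)=\Theta_d(L')$;
\item if $\overline{X_{12}}\neq\overline{X'_{12}}$, then $\theta_d^{(N)}(L)\neq\theta_d^{(N)}(L')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{vander} to
\[
U=X\cdot\Omega X'\Omega^{-1}\cdot\sigma_1^{2k}[\{1,3\}].
\]
With $\nu=\nu(X)$ and $W=X_{13}X'_{13}$ we have
\[
U_{12}=\nu X_{12},\qquad U_{23}=\nu X'_{12},\qquad U_{13}=W\sigma_1^{2k}.
\]
This proves the claim about $\Theta_1$, and also (1), for every $k$.

For (2), note that $(\sigma_1^{2k})_\pm=q^{\pm2k}$. By Eq.~\ref{alpha},
\[
(q+q^{-1})\,\overline{\big\langle(U_{12}-U_{23})(U_{23}-U_{13})(U_{13}-U_{12})\big\rangle}=\sum_{j=-2}^{2}C_j\,q^{2kj},
\]
where the $C_j\in\Z[q^{\pm1},d]$ do not depend on $k$, and
\[
C_{\pm2}=-(q+q^{-1})\;\overline{\alpha_\pm\,\nu\,W_\pm^2\,(X_{12}-X'_{12})_\pm}.
\]
Take $k$ larger than the absolute value of every exponent of $q$ in the $C_j$. This condition does not involve $d$. The five summands then involve disjoint sets of powers of $q$, so for a given $d$ their sum vanishes only if every $C_j$ does. But $\overline{\alpha_\pm}$, $\overline\nu$ and $\overline{W_\pm}$ are non-zero by Eqs.~\ref{alpha} and~\ref{atone}. Under the hypothesis of (2), one of $C_{\pm2}$ is therefore non-zero.

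Finally, the total linking number of $L$ increases with $k$, so we get infinitely many different pairs.
\end{proof}

\subsection{{\it Technical lemmas}}
A pure braid is {\it Brunnian} if it becomes trivial when any one strand is deleted. Iterated commutators are the classical examples. We need to know that they are detected after the substitution $a=q^{-N}$.

\begin{lemma}\label{brunn}
For each $n\geq3$ there is a Brunnian braid $\beta$ on $n$ strands such that $\overline{\langle\beta\rangle}\neq\overline{\delta}^{\,n}$.
\end{lemma}

\begin{proof}
Put $\beta_2=\sigma_1^2$ and $\beta_{j+1}=\beta_j\sigma_j^2\beta_j^{-1}\sigma_j^{-2}$. Deleting a strand is a homomorphism on pure braids which kills at least one $\sigma_j^2$. So $\beta_n$ and $\beta_n^{-1}$ are Brunnian.

We have $\sigma_j^2=1+v\sigma_j$ and $\beta_{j+1}-1=(\beta_j\sigma_j^2-\sigma_j^2\beta_j)\beta_j^{-1}\sigma_j^{-2}$. By induction, $(\beta_n-1)/v^{n-1}$ has coefficients in $\Z[q^{\pm1}]$, and its value $\Lambda_n\in\Z S_n$ at $q=1$ is given by
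\[
\Lambda_2=s_1,\qquad\Lambda_{j+1}=\Lambda_js_j-s_j\Lambda_j .
\]
The closure of an even permutation has, at $q=1$, the value $(-1)^n$ times its trace on $(\mathbb{R}^N)^{\otimes n}$. Only even permutations occur in $\Lambda_n^2$, and $\beta_n+\beta_n^{-1}-2=(\beta_n-1)^2\beta_n^{-1}$. Hence
\begin{equation}\label{square}
\frac{\overline{\langle\beta_n\rangle}+\overline{\langle\beta_n^{-1}\rangle}-2\overline\delta^{\,n}}{v^{2n-2}}\,\Bigg|_{q=1}=(-1)^n\,{\rm Tr}\big(\Lambda_n^2,(\mathbb{R}^N)^{\otimes n}\big).
\end{equation}
The operator $\Lambda_n$ is an iterated commutator of symmetric operators, so it is symmetric or skew-symmetric. The right-hand side is therefore non-zero as soon as this operator is non-zero.

Since $N\geq2$, the tensor space contains the permutation module $\mathbb{R}^n$. Expanding $\Lambda_n$ gives a signed sum of distinct words, each containing every $s_i$ once. Only the word $s_{n-1}\cdots s_1$ sends $1$ to $n$. So $\Lambda_n$ has a matrix entry $\pm1$ on $\mathbb{R}^n$, and \eqref{square} is non-zero. Thus one of $\beta_n^{\pm1}$ has the required property.
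\end{proof}

We now define the operation announced in the Introduction. Fix $s,\kappa\geq1$. Divide the set $\cA=\{4,\ldots,3+2s\kappa\}$ into $2s$ groups $J_1,\ldots,J_{2s}$ of $\kappa$ elements each. Let $\beta$ be a braid as in Lemma~\ref{brunn} on $2+(2s-1)\kappa$ strands. Closing all but its first two strands gives $\delta^{(2s-1)\kappa}\gamma$ for some $\gamma\in\cH_2$, and
\begin{equation}\label{gamma}
\overline{\langle\gamma-1\rangle}\neq0 .
\end{equation}
Given admissible tangles $T_j$ for $j\in\cA$, consider the pure tangles
\[
b=\prod_{i=1}^{s}\beta\big[\{1,2\}\cup(\cA\setminus J_i)\big],\qquad
\varphi=\prod_{j\in\cA}(\rho T_j\rho^{-1})\big[\{1,3,j\}\big]
\]
on $3+2s\kappa$ strands, with the factors in increasing order. Only the first $s$ groups give factors of $b$. Strands $1,2,3$ of $T_j$ lie on strands $3,j,1$ of $\varphi$. Let $X$ be the pure 3-tangle obtained from $b\varphi$ by closing the strands in $\cA$ on the right.

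\begin{lemma}\label{adder}
Put $\Pi=\prod_{j\in\cA}\delta\,\nu(T_j)$. The tangle $X$ is admissible, with $\nu(X)=\Pi\prod_{j\in\cA}\xi(T_j)$. Moreover,
\[
X_{12}=\nu(X)+\Pi\,(\gamma_\emptyset-1)+\Pi\,(\gamma-1)\sum_{i=1}^s\Big(\prod_{j\in J_i}\xi(T_j)-1\Big),
\]
where $\gamma_\emptyset\in\cH_2$ depends only on $b$.
\end{lemma}

\begin{proof}
All the words $\chi$ that concern us satisfy $\chi_1\neq\chi_3$. Fix such a word and a colouring of the strands in $\cA$, and sum over the colourings of the closed components of each $T_j$. There are two cases for the $j$-th factor of $\varphi$.
\begin{itemize}
\item[(a)] Strand $j$ does not have colour $\chi_3$. Then the first strand of $T_j$ differs in colour from the other two, and the factor is $\nu(T_j)$ times the identity.
\item[(b)] Strand $j$ has colour $\chi_3$. Then the factor is $(T_j)_{12}$, placed on strands $3$ and $j$.
\end{itemize}

Consider a colour class which does not contain both of the strands $1$ and $2$. As $\beta$ is Brunnian, $b$ restricts to the trivial braid on this class. Close the strands of the class that lie in $\cA$ one at a time, starting from the right. In case (a), strand $j$ becomes a split circle, so its total contribution is $\delta\nu(T_j)$. In case (b), we obtain a 1-tangle on strand $3$, lying in front of the other strands, and it equals the scalar $\langle(T_j)_{12}\rangle/\delta$.

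Suppose that $\chi_1\notin\{\chi_2,\chi_3\}$. Then the last paragraph applies to every colour class, so $X^\chi$ is a scalar. The sum over the $d$ colours of strand $j$ gives the factor
\[
(d-1)\,\delta\,\nu(T_j)+\langle(T_j)_{12}\rangle/\delta=\delta\,\nu(T_j)\,\xi(T_j).
\]
This proves the first assertion.

Suppose now that $\chi_1=\chi_2\neq\chi_3$. Let $F\subseteq\cA$ be the set of strands whose colour is not $\chi_1$. For $j\in F$, the sum over its $d-1$ possible colours gives $\delta\nu(T_j)(\xi(T_j)-1)$. For $j\notin F$ we are in case (a), which gives $\nu(T_j)$. What remains in colour $\chi_1$ is the braid $b$ with the strands in $F$ deleted and the strands in $\cA\setminus F$ closed. Write this element of $\cH_2$ as $\delta^{|\cA\setminus F|}\gamma_F$. Then
\[
X_{12}=\Pi\sum_{F\subseteq\cA}\gamma_F\prod_{j\in F}\big(\xi(T_j)-1\big).
\]
The $i$-th factor of $b$ becomes trivial unless $F\subseteq J_i$. The groups are disjoint, so for $F\neq\emptyset$ at most one factor survives. If the $i$-th one does, the strands in $J_i\setminus F$ lie behind it and close to split circles. Therefore $\gamma_F=\gamma$ if $\emptyset\neq F\subseteq J_i$ for some $i\leq s$, and $\gamma_F=1$ for all other non-empty $F$. It remains to write $\gamma_F=1+(\gamma_F-1)$ and to use
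\[
\sum_{F\subseteq J}\ \prod_{j\in F}\big(\xi(T_j)-1\big)=\prod_{j\in J}\xi(T_j)
\]
for $J=\cA$ and for $J=J_1,\ldots,J_s$.
\end{proof}

We shall not need to know $\gamma_\emptyset$, because it cancels when we compare two arrangements of the same tangles $T_j$. For an integer polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients.

\begin{proposition}\label{poly}
Let $R_1,\ldots,R_l$ be admissible tangles with $r$ closed components each. Let $P_1,\ldots,P_t\in\Z[y_1,\ldots,y_l]$ be non-zero homogeneous polynomials of the same degree $\kappa$, all vanishing at $(1,\ldots,1)$. Then there are admissible tangles $X_0,\ldots,X_t$, each with $\kappa(r+1)\sum_i\|P_i\|$ closed components, such that for every $d\geq2$ and $1\leq i\leq t$:
\begin{align*}
\nu(X_i)&=\nu(X_0),\\
(X_i)_{12}-(X_0)_{12}&=\eta\,P_i\big(\xi(R_1),\ldots,\xi(R_l)\big),\\
\xi(X_i)-\xi(X_0)&=\varepsilon\,P_i\big(\xi(R_1),\ldots,\xi(R_l)\big).
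\end{align*}
Here $\eta\in\cH_2$ and the scalar $\varepsilon$ do not depend on $i$, and $\overline\eta\neq0$, $\overline\varepsilon\neq0$ for every $d\geq2$.
\end{proposition}

\begin{proof}
Since $P_i(1,\ldots,1)=0$, we can write $P_i$ as a sum of $\|P_i\|/2$ monomials minus a sum of $\|P_i\|/2$ monomials, with repetitions allowed. Put $2s=\sum_i\|P_i\|$. To {\it assign} a monomial $y_{k_1}\cdots y_{k_\kappa}$ to a group $J$ means to take $R_{k_1},\ldots,R_{k_\kappa}$ as the tangles $T_j$, $j\in J$.

Define $X_0$ by assigning the negative monomials of all the $P_i$ to $J_1,\ldots,J_s$ and the positive ones to $J_{s+1},\ldots,J_{2s}$. Define $X_i$ by exchanging, in this assignment, the positive and the negative monomials of $P_i$. This only permutes the $T_j$. So $\Pi$, $\nu(X)$ and $\gamma_\emptyset$ in Lemma~\ref{adder} are unchanged, while the sum over the first $s$ groups increases by $P_i(\xi(R_1),\ldots,\xi(R_l))$. The three formulas follow, with
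\[
\eta=\Pi\,(\gamma-1),\qquad \varepsilon=\frac{\langle\eta\rangle}{\delta^2\,\nu(X_0)}.
\]
By Eqs.~\ref{atone} and~\ref{gamma}, $\overline\eta$ and $\overline\varepsilon$ are defined and non-zero. Each of the $2s\kappa$ elements of $\cA$ accounts for $r+1$ closed components.
\end{proof}

\subsection{{\it Independence of the invariants}}
We can now prove our second main result.

\begin{theorem}\label{indep}
Let $N\geq2$ and let $S$ be a finite set of positive integers with $1\in S$. There are infinitely many pairs of oriented links $L,L'$ such that
\[
\Theta_d(L)=\Theta_d(L')\ \text{ for all }d\in S,\qquad
\theta^{(N)}_d(L)\neq\theta^{(N)}_d(L')\ \text{ for all }d\notin S .
\]
The two links have the same number of components, and this number is at most $2000\,|S|^2\,8^{|S|}\sqrt{\max S}$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{poly} twice. One application would be enough without the bound on the number of components. For $e\in S$ write $e=f_e^2+f'_e$, where $f_e=\lfloor\sqrt e\rfloor$ and $0\leq f'_e\leq2f_e$.

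In the first application the tangles are the braids $\sigma_1^{2k}$, $-2\leq k\leq2$, with variables $y_{-2},\ldots,y_2$. Put
\[
A=y_1-2y_0+y_{-1},\qquad B=y_2-4y_1+6y_0-4y_{-1}+y_{-2},
\]
and take the quadratic polynomials
\[
A^2,\qquad f_eA^2,\qquad y_0B-f'_eA^2\qquad(e\in S).
\]
They vanish at $(1,\ldots,1)$. By Eq.~\ref{basic}, their values at $(\xi_{-2},\ldots,\xi_2)$ are $v^4$, $f_ev^4$ and $(d-f'_e)v^4$. We obtain admissible tangles $R$, $R'$, $Q_e$, $Q'_e$ $(e\in S)$ with
\begin{align*}
\xi(R')-\xi(R)&=\varepsilon v^4,\\
\xi(Q_e)-\xi(R)&=f_e\,\varepsilon v^4,\\
\xi(Q'_e)-\xi(R)&=(d-f'_e)\,\varepsilon v^4,
\end{align*}
where $\overline\varepsilon\neq0$ for all $d\geq2$.

In the second application we use these tangles, with variables $y,y',w_e,w'_e$ respectively, and the single polynomial
\[
P=\prod_{e\in S}\Big((w'_e-y)(y'-y)-(w_e-y)^2\Big).
\]
It is homogeneous of degree $2|S|$ and vanishes at $(1,\ldots,1)$. We obtain admissible tangles $X,X'$ with $\nu(X)=\nu(X')$ and
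\[
X_{12}-X'_{12}=\eta\,(\varepsilon v^4)^{2|S|}\prod_{e\in S}(d-e),
\]
where $\overline\eta\neq0$ for all $d\geq2$. For $d\geq2$, this difference is zero if $d\in S$, and it remains non-zero after the substitution $a=q^{-N}$ if $d\notin S$. Proposition~\ref{detect} now gives the links, and it also covers $d=1$.

It remains to count components. Put $M=\sqrt{\max S}$. Since $\|A^2\|\leq16$ and $\|B\|=16$, the norms in the first application add up to at most $16+64|S|M\leq80|S|M$. So the tangles it produces have at most $160|S|M$ closed components. As $\|P\|\leq8^{|S|}$, the tangles $X$ and $X'$ have $r\leq 2|S|\cdot161|S|M\cdot8^{|S|}$ closed components. Hence $3+6r\leq2000|S|^28^{|S|}M$.
\end{proof}

\begin{corollary}\label{sets}
A set of positive integers has the form $\{d\mid\theta_d(L)=\theta_d(L')\}$, for two links with the same Jones polynomial, if and only if it is finite and contains $1$, or it consists of all positive integers. The same holds for the $\Theta_d$ and the Homflypt polynomial.
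\end{corollary}

\begin{proof}
The condition is necessary because the invariants are polynomial in $d$. The full set is obtained from $L=L'$. The finite sets are given by Theorem~\ref{indep} with $N=2$, for both families, since $\theta_d$ is a specialization of $\Theta_d$.
\end{proof}

\begin{corollary}\label{incomp}
For $d\geq2$, the invariant $\theta_d$ is not determined by any finite collection of the invariants $\Theta_{d'}$ with $d'\neq d$. In particular, for distinct $d,d'\geq2$, each of $\theta_d$ and $\theta_{d'}$ distinguishes a pair of links that the other does not, and likewise for $\Theta_d$ and $\Theta_{d'}$.
\end{corollary}

\begin{proof}
Let $S$ consist of $1$ and the given values $d'$, and apply Theorem~\ref{indep}.
\end{proof}

It also follows that the 2-variable invariant $\theta(q,E)$ of \cite{gl}, which gives $\theta_d$ at $E=1/d$, is strictly stronger than any finite collection of the $\theta_d$. The same is true of the 3-variable invariant of \cite{cjkl} and the $\Theta_d$.

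\begin{remark}\label{few}\rm
The introduction of \cite{cjkl} states that on $n$-component links the invariants $\Theta_d$ are topologically equivalent for all $d\geq n$. If this means that they distinguish the same pairs, it does not hold. Indeed, take $S=\{1,e\}$ with $e\geq10^{12}$. Theorem~\ref{indep} gives links with $n\leq512000\sqrt e<e$ components which are distinguished by $\Theta_{e+1}$ and not by $\Theta_e$. What does follow from Eq.~\ref{statesum} is that any $n$ of the $\Theta_d$, taken together, determine all the others on $n$-component links.
\end{remark}

\subsection{{\it Concluding notes}}
All our pairs have the same Homflypt polynomial, and we do not decide whether the hypothesis $1\in S$ can be removed. By Eq.~\ref{statesum}, $\theta_d\equiv\theta_1$ modulo $d-1$. So a pair distinguished by the Jones polynomial but not by $\theta_d$ would have distinct Jones polynomials that are congruent modulo $d-1$. We have also not treated the invariants $\Delta_{d,D}$ of \cite[\S6]{gjkl}. They give a different weight to crossings between distinct colours, so the identities \eqref{basic} would need a replacement.

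\end{document}
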